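\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathrm{P}\mathcal{ML}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\teich}{Teich}
\DeclareMathOperator{\Tw}{Tw}

\title{Limit sets of lines of minima for arbitrary measured laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two measured laminations $\mu,\nu$ which fill a hyperbolic surface determine a Kerckhoff line of minima. D\'{\i}az and Series found its limit in Thurston's boundary when $\mu$ is rational, and when $\mu$ is uniquely ergodic and maximal. We treat arbitrary $\mu$. Unless $\mu$ is rational, its closed leaves play no role and every limit point is a measure on the remaining leaves. We reduce the limit set exactly to the minimal components of $\mu$, and find the maximal growth rate of each length up to a factor depending only on the surface. It follows that the support of $\mu$ determines a limit exactly when its irrational part is empty or uniquely ergodic. We also show that the limit set can be a whole simplex of the largest possible dimension.
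\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable hyperbolic surface $S$ of genus $g$ with $h$ punctures, and suppose $d=3g-3+h\ge1$. Each measured lamination $\lambda$ has a length function $l_\lambda$ on the Teichm\"uller space $\teich(S)$. Kerckhoff \cite{K3} showed that if $\mu$ and $\nu$ fill $S$, then for every $T>0$ the function
\[
F_T=T\,l_\mu+l_\nu
\]
is minimised at exactly one point $m(T)$. These points form the \emph{line of minima} $\cL_{\mu,\nu}$. (The usual parameter is $s=1/(1+T)$.) We study the set $\Lambda(\mu,\nu)$ of accumulation points of $m(T)$, as $T\to\infty$, in Thurston's boundary $\PML$.

D\'{\i}az and Series \cite{DS} determined this set in two cases. If $\mu=\sum a_j\alpha_j$ is rational, with all $a_j>0$, the line converges to the barycentre $[\sum\alpha_j]$. If $\mu$ is uniquely ergodic and maximal, it converges to $[\mu]$. Choi, Rafi and Series \cite{CRS} later compared $\cL_{\mu,\nu}$ with the Teichm\"uller geodesic of $\mu$ and $\nu$, and recorded the general behaviour at infinity as an open question. In this paper we consider all laminations which are not rational.

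Write $\mu=\mu_0+\mu_*$, where $\mu_0$ consists of the closed leaves and $\mu_*$ has none. The measured laminations with support contained in $|\mu_*|$ form a cone $V$, spanned by independent ergodic laminations $\xi_1,\dots,\xi_p$. Let $\Delta\subset\PML$ be the corresponding simplex. Put
\[
\mu_*=\sum_r a_r\xi_r,\qquad b_r=i(\nu,\xi_r),\qquad
\omega=\sum_r\sqrt{a_r/b_r}\;\xi_r .
\]
Here $a_r\ge0$ and $b_r>0$, and $\omega$ does not depend on how the $\xi_r$ are scaled. The lamination $\omega$ takes over the role of the barycentre.

\begin{thm}\label{thm:main}
There is a constant $C$, depending only on $S$, such that the following holds whenever $\mu,\nu$ fill $S$ and $\mu_*\ne0$.
\begin{itemize}
\item[(a)] The set $\Lambda(\mu,\nu)$ lies in $\Delta$, and depends only on $\mu_*$ and $b_1,\dots,b_p$. In particular, if $\mu_*$ is uniquely ergodic then $m(T)\to[\mu_*]$.
\item[(b)] For every simple closed curve $\gamma$,
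\[
C^{-1}\,i(\gamma,\omega)\ \le\ \limsup_{T\to\infty}\frac{l_\gamma(m(T))}{\sqrt T}\ \le\ C\,i(\gamma,\omega).
\]
\item[(c)] If $m(T)$ converges, its limit is $\big[\sum_r x_r\sqrt{a_r/b_r}\,\xi_r\big]$ for some $x_r\in[C^{-1},C]$.
\end{itemize}
\end{thm}

Part (a) comes from an exact reduction to the minimal components of $\mu_*$, Theorem~\ref{thm:reduction}. Parts (a) and (c) tell us precisely how far the two theorems of \cite{DS} extend.

\begin{cor}\label{cor:criterion}
Let $\mu\neq0$. The lines $\cL_{\mu',\nu'}$ with $|\mu'|=|\mu|$ all converge to one and the same point if and only if $\mu_*$ is zero or uniquely ergodic.
\end{cor}

\begin{proof}
Sufficiency follows from \cite[Theorem 1.1]{DS} and part (a). If $p\ge2$, choose $\mu'$ with all $a_r=1$. By Lemma~\ref{lem:separate} there are curves $\gamma$ with $i(\gamma,\xi_1)/i(\gamma,\xi_2)$ as large as we like. Perturbing them to arational laminations, we obtain $\nu'$ which fill $S$ together with $\mu'$ and have $b_1/b_2$ as large as we like. By (c), the ratio of the coefficients of $\xi_1$ and $\xi_2$ in a common limit would be positive and at most $C^2\sqrt{b_2/b_1}$. This is impossible.
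\end{proof}

When each minimal component of $\mu_*$ is uniquely ergodic, there is a formula for the whole limit set. For a surface $R$, let $\cQ(R)$ be the space of filling pairs $(\lambda,\lambda')$ with $i(\lambda,\lambda')=1$. By \cite{GM} this is the space of quadratic differentials of unit area, and $g_t(\lambda,\lambda')=(e^t\lambda,e^{-t}\lambda')$ is the Teichm\"uller flow. Define $\phi(\lambda,\lambda')$ to be the length of $\lambda'$ at the minimum point of $l_\lambda+l_{\lambda'}$.

\begin{thm}\label{thm:formula}
Suppose that the minimal components $\mu_1,\dots,\mu_k$ of $\mu_*\neq0$ are uniquely ergodic, and let $S_j$ be the subsurface filled by $\mu_j$, regarded as a punctured surface. Choose any $q_j=(\mu_j,\lambda_j)\in\cQ(S_j)$, and put $b_j=i(\nu,\mu_j)$ and
\[
w_j(t)=b_j^{-1/2}\,\phi\big(g_{t-\frac12\log b_j}\,q_j\big).
\]
\begin{itemize}
\item[(a)] In any metric on the Thurston compactification, the distance from $m(e^{2t})$ to $[\sum_jw_j(t)\mu_j]$ tends to zero. Thus the line converges if and only if $[w_1(t):\dots:w_k(t)]$ converges.
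\item[(b)] Fix the $S_j$. For almost every $(\mu_1,\dots,\mu_k)\in\prod_j\ML(S_j)$, with respect to Thurston measure, $\Lambda(\mu,\nu)=\Delta$ for all $\mu_0$ and $\nu$.
\end{itemize}
\end{thm}

For example, suppose that homeomorphisms between the $S_j$ identify the $\mu_j$, and that the $b_j$ are equal. Then the line converges to $[\mu_*]$. By (b), convergence is exceptional when $k\ge2$.

One always has $p\le d$ (see \cite{Pa}), so a limit set has dimension at most $d-1$. This bound is attained, even by a minimal lamination.

\begin{thm}\label{thm:maximal}
Suppose $d\ge2$ and let $\nu$ be arational. There is an arational ergodic lamination $\mu$, filling $S$ together with $\nu$, such that $\Delta$ has dimension $d-1$ and $\Lambda(\mu,\nu)=\Delta$.
\end{thm}

The corresponding questions for Teichm\"uller rays have been studied extensively. Masur \cite{Ma1} proved the analogues of the theorems in \cite{DS}. Lenzhen \cite{Le} found a ray which does not converge, and it is remarked in \cite{CRS} that the line of minima in her example should not converge either. For minimal laminations, Leininger, Lenzhen and Rafi \cite{LLR} obtained a whole $1$-simplex as limit set, Chaika, Masur and Wolf \cite{CMW} found both convergent and non-convergent rays, and Brock, Leininger, Modami and Rafi \cite{BLMR} obtained a circle in a simplex of maximal dimension. Lenzhen, Modami and Rafi \cite{LMR} produced limit sets of higher dimension. The coefficients $a_r/b_r$ occur in Walsh's formula for extremal length along a ray \cite{Wa2}. Such results do not transfer directly to lines of minima. The two paths need not stay a bounded distance apart \cite{CRS}, and even rays which do so may have different limit sets \cite{CMW}.

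As in \cite{DS}, we usually exploit minimality by comparing $m(T)$ with a surface built for the purpose. The main additional tool is a stability principle, drawn from Wolpert's theorem that $\sqrt{l_\gamma}$ is Weil--Petersson convex: surfaces which almost minimise $F_T$ have the same limits as $m(T)$.

One question is left open. When a minimal component is not uniquely ergodic, Theorem~\ref{thm:main} restricts the possible limit, but we have no necessary and sufficient condition for an individual line to converge. Nor have we decided whether, whenever two of the $a_r$ are positive, some $\nu$ gives a line which does not converge.

Section~\ref{sec:background} collects the facts we quote, and Section~\ref{sec:example} works out an example which shows the method. In Section~\ref{sec:statements} we state three propositions and deduce Theorems~\ref{thm:main}(a) and~\ref{thm:formula}. The propositions are proved in Section~\ref{sec:proofs}. Section~\ref{sec:nue} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:maximal} proves Theorem~\ref{thm:maximal}.

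\section{Background}\label{sec:background}

A \emph{curve} is an essential, non-peripheral simple closed curve up to homotopy. Measured laminations have compact support, and $\ML$ includes $0$. Intersection numbers with curves embed $\ML$ as a closed subset of a product of lines, and weighted curves are dense \cite{FLP}. Laminations with zero intersection number can be added, and each lamination is uniquely a finite sum of pairwise non-proportional ergodic ones.

We call $\mu$ \emph{arational} if it has positive intersection number with every curve. Then $\mu$ is minimal, and every lamination $\eta$ with $i(\eta,\mu)=0$ is supported on $|\mu|$. Arational laminations are dense. Each minimal component of a lamination is either a closed leaf or is arational in the subsurface which it fills. Two laminations $\mu,\nu$ \emph{fill} $S$ if $i(\mu,\eta)+i(\nu,\eta)>0$ for all $\eta\neq0$. In that case $|\mu|\cup|\nu|$ is connected.

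We use two lemmas of Walsh \cite[Lemmas 6.3 and 6.4]{Wa1}.

\begin{lemma}\label{lem:separate}
Let $\xi_1,\dots,\xi_p$ be ergodic and pairwise non-proportional, with $i(\xi_r,\xi_{r'})=0$ for all $r,r'$. For each $r$ there is a sequence of weighted curves whose intersection numbers with $\xi_r$ equal $1$, and whose intersection numbers with each other $\xi_{r'}$ tend to $0$.
\end{lemma}

\begin{lemma}\label{lem:dominate}
If $i(\gamma,\eta')\le i(\gamma,\eta)$ for all curves $\gamma$, then $\eta=\eta'+\eta''$, where $\eta''\in\ML$ and both summands are supported in $|\eta|$.
\end{lemma}

The second follows from the first, because $i(\eta,\eta')\le i(\eta,\eta)=0$ and we may then compare ergodic coefficients.

\subsection{The Thurston boundary}
Let $X_n\in\teich(S)$ and $c_n\to\infty$. We write $X_n/c_n\to\eta$, where $\eta\in\ML$ may be zero, if $l_\gamma(X_n)/c_n\to i(\gamma,\eta)$ for every curve $\gamma$. Then $l_\lambda(X_n)/c_n\to i(\lambda,\eta)$ locally uniformly in $\lambda\in\ML$, and if $\eta\neq0$ then $X_n\to[\eta]$. Compactness of $\teich(S)\cup\PML$ means that such a limit exists along a subsequence whenever $l_\gamma(X_n)/c_n$ is bounded for each $\gamma$. See \cite{FLP} and \cite[Section 3]{Wa1}. It follows that if $\mu,\nu$ fill $S$, then $l_\mu+l_\nu$ is proper, and for each $\lambda\in\ML$
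\begin{equation}\label{eq:control}
l_\lambda\le C_\lambda\,(l_\mu+l_\nu)\quad\text{on }\teich(S).
\end{equation}

\subsection{Lines of minima}
The following is due to Wolpert \cite{Wo2,Wo3}.

\begin{thm}\label{thm:wolpert}
Any two points of $\teich(S)$ are joined by a Weil--Petersson geodesic. Along it, $l_\lambda$ is strictly convex for every non-zero $\lambda\in\ML$, and $\sqrt{l_\gamma}$ is convex for every curve $\gamma$.
\end{thm}

It is convenient to let $\nu$ be a \emph{system}, that is, a finite formal sum of measured laminations which may cross one another. Length and intersection number extend additively, and \eqref{eq:control} remains true. If $\mu,\nu$ fill $S$, then $F_T$ is proper and strictly convex. So it has a unique minimum $m(T)$, which varies continuously with $T$ and the laminations.

For a filling pair of laminations there is a surface on which both have extremal length $i(\mu,\nu)$, see \cite{GM}. The square of the hyperbolic length is at most the area times the extremal length. Hence
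\begin{equation}\label{eq:GM}
\min\,(l_\mu+l_\nu)\le 2\sqrt{2\pi|\chi(S)|\;i(\mu,\nu)} .
\end{equation}
Replacing $\mu$ by $T\mu$, and using \eqref{eq:control} if $\nu$ is a system, we obtain
\begin{equation}\label{eq:sqrt}
l_\mu(m(T))=O(T^{-1/2}),\qquad l_\nu(m(T))=O(T^{1/2})\qquad(T\to\infty).
\end{equation}

\subsection{Collars and the Schwarz lemma}
We recall some facts from \cite[Chapter 4]{Bu}. A simple closed geodesic $\alpha$ of length $\ell$ has an embedded collar of half-width $w\ge\log(1/\ell)$, where $\sinh w\,\sinh(\ell/2)=1$. Disjoint geodesics have disjoint collars. A leaf of a measured lamination which enters the collar either crosses it or equals $\alpha$, and the crossings contribute at least $2w\,i(\alpha,\lambda)$ to $l_\lambda$. Each cusp has a standard neighbourhood $\{x+iy:y>1/2\}/\mathbb Z$, and a simple geodesic which enters it is vertical there. Every essential loop of length less than $1$ is based in one of these neighbourhoods or in the collar of a geodesic of length less than $1$.

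\begin{lemma}\label{lem:count}
Let two simple closed geodesics have lengths $l,l'\ge\epsilon$. At most $16\,ll'/\epsilon^2$ of their crossing points lie on no essential loop of length less than $\epsilon$.
\end{lemma}

\begin{proof}
Cut the geodesics into at most $4l/\epsilon$ and $4l'/\epsilon$ arcs of length at most $\epsilon/3$. Two arcs which cross at such a point cannot cross again.
\end{proof}

\begin{lemma}\label{lem:schwarz}
Let $\rho_X$ denote the hyperbolic metric of a Riemann surface $X$.
\begin{itemize}
\item[(a)] Suppose that an open set $U\subset Y$ embeds conformally in $X$. At points of $U$ whose distance from $Y\setminus U$ is at least $\log(1/\delta)$, we have $\rho_X\le\frac{1+\delta}{1-\delta}\,\rho_Y$.
\item[(b)] Suppose that a flat cylinder of circumference $1$ and height $M>1$ embeds conformally in $X$. Its core has $\rho_X$-length at most $\pi/M$. In the part at height at least $1/2$ from both ends, horizontal circles have length at most $\pi$ and vertical segments have length at most $\pi\log M$.
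\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply the Schwarz lemma to a disc of radius $\log(1/\delta)$ in the universal cover of $Y$. For (b), the hyperbolic metric of the cylinder has density $\pi/(M\sin(\pi y/M))\le\pi/(2y)$ at height $y$ from the nearer end.
\end{proof}

\section{Example}\label{sec:example}

We begin with a variant of the rational case in which the weights grow at different rates. It shows how a comparison surface and Lemma~\ref{lem:dominate} together identify a limit. We shall need it in Section~\ref{sec:maximal}.

\begin{lemma}\label{lem:example}
Let $\alpha_1,\dots,\alpha_d$ be a pants decomposition, let $a_j,\theta_j>0$, and suppose that $i(\nu,\alpha_j)>0$ for all $j$. Let $X_T$ minimise $\sum_j a_jT^{\theta_j}l_{\alpha_j}+l_\nu$. Then $X_T/(2\log T)\to\sum_j\theta_j\alpha_j$.
\end{lemma}

\begin{proof}
Put $\zeta=\sum\theta_j\alpha_j$. Let $Y_T$ have Fenchel--Nielsen lengths $l_{\alpha_j}=T^{-\theta_j}$ and zero twists. By \cite[Proposition 4.2]{DS}, when the lengths $l_{\alpha_j}$ and the twists are bounded, each curve $\gamma$ has length $2\sum_j i(\gamma,\alpha_j)\log(1/l_{\alpha_j})+O(1)$. So $Y_T/(2\log T)\to\zeta$, and the minimum value is at most $2\log T\,(i(\nu,\zeta)+o(1))$.

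By \eqref{eq:control}, $X_T/(2\log T)$ has subsequential limits. Any such limit $\eta$ satisfies $i(\nu,\eta)\le i(\nu,\zeta)$. Moreover $l_{\alpha_j}(X_T)=O(T^{-\theta_j}\log T)$. Hence $i(\alpha_j,\eta)=0$, and the collars give $i(\gamma,\eta)\ge i(\gamma,\zeta)$ for every curve $\gamma$. By Lemma~\ref{lem:dominate}, $\eta=\zeta+\eta''$. The lamination $\eta''$ has zero intersection number with $\nu$ and with all the $\alpha_j$, so it is zero.
\end{proof}

Taking all $\theta_j=1$ recovers the barycentre. Notice that closed leaves produce lengths of order $\log T$. We shall see that an irrational component always produces much greater lengths.

\section{Statements of main results: reduction to minimal components}\label{sec:statements}

Let $\mu_1,\dots,\mu_k$ be the minimal components of $\mu_*\ne0$. Let $S_j$ be the subsurface filled by $\mu_j$, regarded as a punctured surface, and let $V_j$ be the cone of measures on $|\mu_j|$. Choose any system $\nu_j$ on $S_j$ with
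\begin{equation}\label{eq:nuj}
i(\nu_j,\xi)=i(\nu,\xi)\quad\text{for all }\xi\in V_j .
\end{equation}
Such a system exists. Indeed, by Lemma~\ref{lem:separate} in $S_j$, finite positive combinations of curves realise every strictly positive vector of intersection numbers with the ergodic measures in $V_j$. The pair $\mu_j,\nu_j$ fills $S_j$. Let $m^j(T)\in\teich(S_j)$ minimise $F^j_T=Tl_{\mu_j}+l_{\nu_j}$, and put
\[
c(T)=\sum_jl_{\nu_j}(m^j(T)).
\]

\begin{thm}\label{thm:reduction}
Every sequence $T_n\to\infty$ has a subsequence along which $m^j(T_n)/c(T_n)\to\zeta_j\in V_j$ for all $j$. Along any sequence with this property the $\zeta_j$ are not all zero, and
\[
m(T_n)/c(T_n)\to\zeta_1+\dots+\zeta_k .
\]
\end{thm}

The proof uses three propositions, which are proved in the next section. The first two will be applied on the surfaces $S_j$.

\begin{prop}\label{prop:log}
Suppose that $\mu$ is arational, that $\nu$ is a system, and that they fill $S$. Then $l_\nu(m(T))/\log T\to\infty$.
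\end{prop}

\begin{prop}[Stability]\label{prop:stable}
With $\mu,\nu$ as in Proposition~\ref{prop:log}, suppose that $X_n/c_n\to\eta$ and $X'_n/c_n\to\eta'$, where $\eta,\eta'$ are supported in $|\mu|$. If $F_{T_n}(X_n)$ and $F_{T_n}(X'_n)$ both equal $\min F_{T_n}+o(c_n)$ for some $T_n>0$, then $\eta=\eta'$.
\end{prop}

\begin{prop}\label{prop:cut}
Let $\Gamma$ be a multicurve, and let $R$ range over the components of $S\setminus\Gamma$, regarded as punctured surfaces.
\begin{itemize}
\item[(a)] For each $X\in\teich(S)$ there is $X^R\in\teich(R)$ with $l_\lambda(X^R)\le l_\lambda(X)$ for all $\lambda\in\ML(R)$.
\item[(b)] Let $\nu\in\ML(S)$, let $\delta_n\to0$ be positive, and let $Y^R_n\in\teich(R)$ satisfy $Y_n^R/c_n\to\zeta_R$ for each $R$. Then for large $n$ there are $Y_n\in\teich(S)$ such that
\begin{align*}
l_\alpha(Y_n)&\le 3\delta_n &&(\alpha\in\Gamma),\\
l_\lambda(Y_n)&\le(1+3\delta_n)\,l_\lambda(Y_n^R) &&(\lambda\in\ML(R)),\\
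l_\nu(Y_n)&\le c_n\textstyle\sum_R i(\nu,\zeta_R)+o(c_n)+O(\log(1/\delta_n)).
\end{align*}
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Proposition~\ref{prop:log}, $\log T=o(c(T))$. The existence of the subsequence and of $\zeta_j\in V_j$ follows from \eqref{eq:control} and \eqref{eq:sqrt}. Since $\sum i(\nu_j,\zeta_j)=1$, the $\zeta_j$ are not all zero.

Now take a sequence as in the statement, and write $m_n=m(T_n)$ and $m^j_n=m^j(T_n)$. We do not yet know that $l_\nu(m_n)=O(c(T_n))$, so we use the scale $c_n=c(T_n)+l_\nu(m_n)$. Let $\Gamma$ consist of the closed leaves of $\mu$ and the boundary curves of the $S_j$. Let $X^j_n\in\teich(S_j)$ be obtained from $m_n$ by Proposition~\ref{prop:cut}(a). After passing to a further subsequence,
\[
m_n/c_n\to\eta,\qquad m_n^j/c_n\to\zeta_j',\qquad X^j_n/c_n\to\eta_j .
\]
By \eqref{eq:sqrt}, $i(\eta,\mu)=0$, so the part of $\eta$ which meets $S_j$ belongs to $V_j$. Its intersection numbers with curves in $S_j$ are at least those of $\eta_j$. By Lemma~\ref{lem:dominate}, $\eta_j\in V_j$ and
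\[
\eta=\textstyle\sum_j\eta_j+\eta',\qquad \eta'\in\ML,\quad i(\eta',\mu)=0 .
\]
We have $\sum_jl_{\mu_j}(X^j_n)\le l_\mu(m_n)$. Together with \eqref{eq:nuj}, this gives
\begin{equation}\label{eq:lower}
\sum_jF^j_{T_n}(X^j_n)\le F_{T_n}(m_n)-c_n\,i(\nu,\eta')+o(c_n).
\end{equation}

For the opposite estimate, apply Proposition~\ref{prop:cut}(b) with $\delta_n=1/T_n$. Use $m^j_n$ on $S_j$, and a fixed structure on each other component. Then $T_nl_{\mu_0}(Y_n)=O(1)$, and by \eqref{eq:sqrt}
\[
T_nl_{\mu_j}(Y_n)\le T_nl_{\mu_j}(m^j_n)+o(1).
\]
Since $\log T_n=o(c_n)$, \eqref{eq:nuj} gives $l_\nu(Y_n)\le\sum_jl_{\nu_j}(m_n^j)+o(c_n)$. Therefore
\begin{equation}\label{eq:upper}
F_{T_n}(m_n)\le F_{T_n}(Y_n)\le\sum_j\min F^j_{T_n}+o(c_n).
\end{equation}

Adding \eqref{eq:lower} and \eqref{eq:upper}, we find
\[
c_n\,i(\nu,\eta')+\sum_j\big(F^j_{T_n}(X_n^j)-\min F^j_{T_n}\big)\le o(c_n).
\]
Every term on the left is non-negative. So $i(\nu,\eta')=0$, and $\eta'=0$ because $\mu,\nu$ fill. Also $X^j_n$ minimises $F^j_{T_n}$ up to $o(c_n)$, so $\eta_j=\zeta'_j$ by Proposition~\ref{prop:stable}. Thus $\eta=\sum\zeta_j'$.

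In particular $i(\nu,\eta)=\sum i(\nu_j,\zeta'_j)$. The two sides add up to $1$, so $c_n/c(T_n)\to2$. Hence $m_n/c(T_n)\to\sum\zeta_j$ along our subsequence. As this limit is independent of the subsequence, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Theorem~\ref{thm:reduction}, $\Lambda(\mu,\nu)$ is the set of all points $[\sum\zeta_j]$ which arise there. These lie in $\Delta$ and are defined in terms of the $\mu_j$ and $\nu_j$ alone. The same $\nu_j$ serve for every $\nu$ with the given $b_1,\dots,b_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Take $\nu_j=b_j\lambda_j$. With $T=e^{2t}$ and $u=t-\frac12\log b_j$, the function $F^j_T$ is a multiple of $e^ul_{\mu_j}+e^{-u}l_{\lambda_j}$. Hence
\[
l_{\lambda_j}(m^j(T))=e^u\phi(g_uq_j)=e^tw_j(t).
\]
In Theorem~\ref{thm:reduction}, $\zeta_j$ is a multiple of $\mu_j$, and the factor is $i(\lambda_j,\zeta_j)=\lim e^{t_n}w_j(t_n)/c(T_n)$. This proves (a).

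The function $\phi$ is positive, continuous and invariant under the mapping class group. Its infimum on $\cQ(S_j)$ is zero. Indeed, if the first entry of $q$ is a weighted pants decomposition, then $\phi(g_tq)=O(te^{-t})$ by Lemma~\ref{lem:example}. As $\cQ(S_j)$ is connected, $\phi$ takes all sufficiently small positive values on it.

We quote the following from Masur \cite{Ma2} and Veech \cite{Ve}. Almost every lamination is arational and uniquely ergodic. The product of Thurston measures induces a finite measure of full support on the quotient of $\cQ(S_j)$ by the mapping class group, and $g_t$ is mixing for this measure.

The diagonal flow on the product of these quotients is therefore ergodic. By Fubini's theorem, for almost every $(\mu_j)$ we can choose $(\lambda_j)$ so that the forward orbit of $(q_j)$ accumulates at every point. This property survives shifting each factor by the time $-\frac12\log b_j$. So for every $\nu$ and every positive vector $x$, the vector $(w_j(t))$ accumulates at $\epsilon x$ for some $\epsilon>0$. By (a), $\Lambda(\mu,\nu)$ contains the interior of $\Delta$. It is closed, and (b) follows.
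\end{proof}

\section{Proofs: reduction to minimal components}\label{sec:proofs}

\subsection{Growth and stability}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
All lengths are measured on $m(T)$. Let $\epsilon$ be the smaller of $1$ and the length of a shortest curve $\alpha$. Lemma~\ref{lem:count} gives $i(\mu,\nu)\le16\,l_\mu l_\nu/\epsilon^2$, first for curves and then in general by continuity and linearity. By \eqref{eq:sqrt},
\[
\tfrac12\log T\le\log l_\nu+2\log(1/\epsilon)+O(1).
\]
Since $l_\mu\to0$ and $l_\mu+l_\nu$ is proper, $l_\nu\to\infty$. It remains to show that $\log(1/\epsilon)=o(l_\nu)$.

We need only consider values $T\to\infty$ with $\epsilon<1$. The collar gives $i(\alpha,\mu)\le l_\mu/(2w)\to0$. As $\mu$ crosses every curve, $\alpha$ leaves every finite set of curves. Since $\mu,\nu$ fill, it follows that $i(\alpha,\nu)\to\infty$. Now use $l_\nu\ge2\,i(\alpha,\nu)\log(1/\epsilon)$.
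\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Let $Z_n$ be the Weil--Petersson midpoint of $X_n$ and $X_n'$, and let $\bar\eta=(\eta+\eta')/2$. By Theorem~\ref{thm:wolpert}, we may assume that $Z_n/c_n\to\zeta$, and for every curve $\gamma$
\begin{equation}\label{eq:gain}
i(\gamma,\zeta)\le\Big(\tfrac{\sqrt{i(\gamma,\eta)}+\sqrt{i(\gamma,\eta')}}2\Big)^2
=i(\gamma,\bar\eta)-\tfrac14\Big(\sqrt{i(\gamma,\eta)}-\sqrt{i(\gamma,\eta')}\Big)^2 .
\end{equation}
By Lemma~\ref{lem:dominate}, $\bar\eta=\zeta+\zeta'$ with $\zeta'$ supported in $|\mu|$.

By hypothesis $F_{T_n}(Z_n)\ge\frac12\big(F_{T_n}(X_n)+F_{T_n}(X'_n)\big)-o(c_n)$. Since $l_\mu$ is convex, this forces
\[
l_\nu(Z_n)\ge\tfrac12\big(l_\nu(X_n)+l_\nu(X_n')\big)-o(c_n).
\]
So $i(\nu,\zeta)\ge i(\nu,\bar\eta)$, that is, $i(\nu,\zeta')=0$. As $\mu,\nu$ fill, $\zeta'=0$. Now \eqref{eq:gain} shows that $i(\gamma,\eta)=i(\gamma,\eta')$ for all $\gamma$.
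\end{proof}

\subsection{Geometry of arcs between cusps}
Let $\kappa$ be an essential simple arc joining punctures of a surface $R$. For $Y\in\teich(R)$, let $d_\kappa(Y)$ be the length of its geodesic representative between the horocycles of length $1$ at its two ends.

\begin{lemma}\label{lem:arc}
If $Y_n/c_n\to\zeta$, then $d_\kappa(Y_n)/c_n\to i(\kappa,\zeta)$.
\end{lemma}

\begin{proof}
A neighbourhood of $\kappa$ and its end punctures is a pair of pants. If the two punctures differ, let $\beta$ be its third boundary component. Then
\[
e^{d_\kappa}=2+2\cosh(l_\beta/2),\qquad i(\kappa,\zeta)=\tfrac12\,i(\beta,\zeta).
\]
If they coincide, let $\beta,\beta'$ be the other two boundary components. Then
\[
e^{d_\kappa/2}=2\cosh(l_\beta/2)+2\cosh(l_{\beta'}/2),\qquad i(\kappa,\zeta)=\max\{i(\beta,\zeta),i(\beta',\zeta)\}.
\]
Here peripheral curves have length zero. The length formulae come from normalising one parabolic to $z\mapsto z+1$ and taking traces. The intersection formulae come from listing the arcs in which $\zeta$ can cross the pair of pants. The lemma follows.
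\end{proof}

\subsection{Proof of Proposition~\ref{prop:cut}}
For (a), take the cover of $X$ corresponding to $\pi_1(R)$, and sew a punctured disc conformally onto each of its ideal boundary circles. This gives $X^R$. By the Schwarz lemma, the inclusion of the cover in $X^R$ does not increase lengths. The inequality follows for curves, and then for laminations by continuity.

For (b), write $\delta=\delta_n$. Each $\alpha\in\Gamma$ corresponds to two cusps of the surfaces $Y_n^R$. Remove the part $y>1/\delta$ from both, and glue the two horocycles by an isometry. This gives a Riemann surface $Y_n$, whose marking near $\Gamma$ we fix below.

The two standard cusp neighbourhoods have become a flat cylinder of height $2/\delta-1$. So $l_\alpha(Y_n)\le3\delta$ by Lemma~\ref{lem:schwarz}(b). Let $R_n^\circ$ be $Y_n^R$ with the parts $y>1$ of these cusps removed. On $R_n^\circ$ we have $\rho_{Y_n}\le(1+3\delta)\rho_{Y_n^R}$, by Lemma~\ref{lem:schwarz}(a). Every $\lambda\in\ML(R)$ lies in $R_n^\circ$, and the second inequality follows.

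Write $\nu=\nu'+\nu''$, where $\nu''$ consists of the minimal components which do not cross $\Gamma$. By the inequalities just proved,
\[
l_{\nu''}(Y_n)\le c_n\textstyle\sum_Ri(\nu'',\zeta_R)+o(c_n).
\]
Fix disjoint annuli $N_\alpha$ about the curves $\alpha\in\Gamma$, and an arc $\tau_\alpha$ across each. Outside the annuli, $\nu'$ consists of finitely many bands parallel to disjoint, non-isotopic essential arcs $\kappa$, with weights $u_\kappa$. Thus $\nu'$ is carried by a fixed train track which coincides with the arcs $\kappa$ outside the annuli. Homotope the remaining branches, once and for all, into the graph $\bigcup_\alpha(\partial N_\alpha\cup\tau_\alpha)$.

We now choose the marking $S\to Y_n$. It takes the complement of the annuli to $\bigcup R_n^\circ$ in the given homotopy classes, and each $\kappa$ to its truncated geodesic representative. On $N_\alpha$ we are free to compose with Dehn twists. So we may arrange that the image of $\tau_\alpha$ is homotopic, with fixed endpoints, to a vertical segment followed by less than one turn round a boundary circle.

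By Lemma~\ref{lem:schwarz}(b), the boundary circles have length at most $\pi$ and this path has length $O(\log(1/\delta))$. The length of a lamination is at most the weighted length of any image of a train track carrying it. Hence
\[
l_{\nu'}(Y_n)\le(1+3\delta)\sum_\kappa u_\kappa\,d_\kappa+O(\log(1/\delta)),
\]
where each $d_\kappa$ is measured on the appropriate $Y_n^R$. By Lemma~\ref{lem:arc}, the sum equals $c_n\sum_Ri(\nu',\zeta_R)+o(c_n)$. \qed

\section{Non-uniquely ergodic case}\label{sec:nue}

Theorem~\ref{thm:reduction} does not distinguish between ergodic measures on the same minimal component. To do so we take geometric limits of the surfaces $m(T)$, and show that each piece of the limit sees at most one ergodic measure. A decomposition of this kind for Teichm\"uller rays was given by McMullen \cite{Mc}.

\subsection{Thin parts}
We first show that little length is lost in the collars of short curves. For $l_\alpha<\delta\le2$, let $A(\delta)$ be the part of the collar of $\alpha$ in which the equidistant circles have length at most $\delta$.

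\begin{lemma}\label{lem:thin}
Given $I,\epsilon>0$, there are $\delta,\ell_0>0$ with the following property. Suppose that the laminations $\mu,\nu$ fill $S$, that $i(\mu,\nu)\le I$, and that $X$ minimises $l_\mu+l_\nu$. If $l_\alpha(X)<\ell_0$, then the total length of $\mu$ and $\nu$ in $A(\delta)$ is at most $\epsilon$.
\end{lemma}

\begin{proof}
Implied constants depend only on $S$ and $I$. Put $\ell=l_\alpha(X)$, $x=i(\alpha,\mu)$ and $x'=i(\alpha,\nu)$. By symmetry we may assume $x\ge x'$, so that $x>0$. By \eqref{eq:GM} the minimum value $L$ is $O(1)$, and so $x=O(1/\log(1/\ell))$. We take $\delta<1/3$, and $\ell<\delta^2/2$ so small that $x<1$.

The collar is conformally a flat cylinder of circumference $1$. If $v$ is the length of an equidistant circle, then the flat height $y$ satisfies $dy=dv/(v\sqrt{v^2-\ell^2})$. Form a new surface $X'$ by replacing $A(\delta^2)$ with a flat cylinder of height $x^{-2}$, glued with a twist to be chosen. Then $A(2)$ becomes a flat cylinder $A'$ of height $M$, where
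\[
x^{-2}\le M\le x^{-2}+4\delta^{-2},
\]
and the circles $\partial A(\delta)$ are at height at least $1/2$ from its ends. Points outside $A(\delta)$ are at distance at least $\log(1/\delta)$ from $A(\delta^2)$. So $\rho_{X'}\le(1+3\delta)\rho_X$ at these points.

Each strand crossing $A(\delta)$ has a real winding number. Disjoint strands have winding numbers within $1$ of each other, while strands with winding numbers $u,u'$ meet at least $|u-u'|-1$ times. Let $t$ be the winding number of some strand of $\mu$. If $x'>0$, let $t'$ be that of some strand of $\nu$; otherwise put $t'=t$. Counting crossings gives
\[
xx'\,(|t-t'|-3)\le I.
\]

Choose the twist so that winding number $u$ in $X$ becomes $u-t$ in $X'$. Replace each strand by a vertical segment to the core of $A'$, followed by $|u-t|$ turns along the core and another vertical segment. By Lemma~\ref{lem:schwarz}(b), the new strands have total weighted length at most
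\[
2\pi x\log M+\pi x^2\big(x+x'(|t-t'|+1)\big)\le2\pi x\log M+\pi x^2(5x+I/x).
\]
If $\alpha$ is itself a leaf of $\nu$, its weight is at most $I/x$. We then replace it by the core of $A'$, at a cost of at most $\pi Ix$.

The lengths of $\mu,\nu$ on $X'$ are at most those of the representatives just constructed. If $L_A$ is the length we wish to bound, the minimality of $X$ therefore gives
\[
L\le(1+3\delta)(L-L_A)+O\big(x\log(1/(x\delta))\big).
\]
Thus $L_A=O(\delta)+O\big(x\log(1/(x\delta))\big)$. Choose first $\delta$ and then $\ell_0$ small.
\end{proof}

\subsection{Geometric limits}
Every sequence $X_n\in\teich(S)$ has a subsequence which converges in the Deligne--Mumford compactification of moduli space. Some disjoint geodesics are pinched, and their complement converges smoothly on compact sets to a union of at most $|\chi(S)|$ cusped surfaces $Y$. A curve $\beta$ on $Y$ corresponds to curves $\beta_n$ on $S$, of bounded length on $X_n$.

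Suppose that $\lambda_n\in\ML$ and $l_{\lambda_n}(X_n)$ is bounded. Regard $\lambda_n$ as a finite measure on the unit tangent bundle, invariant under the geodesic flow. A subsequence converges weakly on each $Y$ to a finite invariant measure carried by simple, pairwise non-crossing geodesics. By recurrence, almost none of these runs out a cusp. So the limit is a measured lamination $\lambda^Y$ on $Y$. It has the following properties.
\begin{itemize}
\item[(L1)] $\liminf l_{\lambda_n}(X_n)\ge\sum_Yl_{\lambda^Y}(Y)$. The lengths converge to the right-hand side if the upper limit of the length of $\lambda_n$ in the annuli $A(\delta)$ about the pinched curves tends to zero with $\delta$.
\item[(L2)] For two such sequences, $\liminf i(\lambda_n,\lambda_n')\ge i(\lambda^Y,\lambda'^{\,Y})$.
\item[(L3)] $i(\lambda_n,\beta_n)\to i(\lambda^Y,\beta)$. The same holds for the integrals of $\cos\theta$ over the crossings, where $\theta$ is the crossing angle.
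\end{itemize}
Properties (L1) and (L2) follow directly from weak convergence, which makes the mass of an open set lower semicontinuous. In (L3), the only concern is crossings at an angle less than some small $\theta_0$. Each of these spends length at least $\log(1/\theta_0)-O(1)$ in the collar of $\beta_n$, so their mass is $O(1/\log(1/\theta_0))$.

We return to the notation of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:pieces}
Every sequence $T_n\to\infty$ has a subsequence along which
\[
m(T_n)/\sqrt{T_n}\to\sum_rw_r\xi_r,\qquad \sqrt{T_n}\;l_{a_r\xi_r}(m(T_n))\to v_r ,
\]
where $v_r+b_rw_r\le C\sqrt{a_rb_r}$ and $C$ depends only on $S$.
\end{prop}

\begin{proof}
Put $X_n=m(T_n)$. By \eqref{eq:sqrt} and Theorem~\ref{thm:reduction}, we may assume that $X_n/\sqrt{T_n}\to\eta=\sum w_r\xi_r\in V$. By a diagonal argument, we may also assume that $X_n$ has a geometric limit, and that
\[
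\sqrt{T_n}\,\mu_0,\qquad \sqrt{T_n}\,a_r\xi_r,\qquad \nu/\sqrt{T_n},\qquad \gamma/\sqrt{T_n}
\]
have limits $\mu_0^Y$, $\mu_r^Y$, $\nu^Y$, $\gamma^Y$ on each piece $Y$, for all $r$ and all curves $\gamma$. Put $\mu^Y=\sum_{r\ge0}\mu_r^Y$. The surface $X_n$ minimises the total length of $\sqrt{T_n}\,\mu$ and $\nu/\sqrt{T_n}$, whose intersection number is constant. By Lemma~\ref{lem:thin} and (L1), the limits $v_r$ exist and
\begin{equation}\label{eq:noloss}
v_r=\sum_Yl_{\mu_r^Y}(Y),\qquad i(\nu,\eta)=\sum_Yl_{\nu^Y}(Y).
\end{equation}

\emph{Step 1: either $\mu^Y=\nu^Y=0$, or these laminations fill $Y$ and $Y$ minimises $l_{\mu^Y}+l_{\nu^Y}$.}
The derivative of $l_\lambda$ along the twist about a curve is the integral of $\cos\theta$ over the crossings with $\lambda$, see \cite{K1,K2}. By the minimality of $X_n$ and (L3), the derivative of $l_{\mu^Y}+l_{\nu^Y}$ along every twist vanishes at $Y$. Twist vectors span the tangent space \cite{Wo1}, so $Y$ is a critical point. If the function is not zero, then $Y$ is its unique minimum by Theorem~\ref{thm:wolpert}. A non-zero lamination having zero intersection number with both $\mu^Y$ and $\nu^Y$ would give an earthquake path of minima. So the pair fills.

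\emph{Step 2: decomposition of $\nu^Y$.}
Let $\beta$ be a curve on $Y$. By (L3), $\beta_n/\sqrt{T_n}$ converges in $\ML(S)$ to a lamination $\beta^\infty$ with $i(\gamma,\beta^\infty)=i(\gamma^Y,\beta)$ for all $\gamma$. The collar of $\beta_n$ shows that $i(\gamma,\beta^\infty)\le C_\beta\,i(\gamma,\eta)$. By Lemma~\ref{lem:dominate}, $\beta^\infty=\sum_rx_r(\beta)\xi_r$ for some $x_r(\beta)\ge0$. Thus
\begin{equation}\label{eq:linear}
i(\gamma^Y,\beta)=\sum_rx_r(\beta)\,i(\gamma,\xi_r),\qquad
i(\nu^Y,\beta)=\sum_rx_r(\beta)\,b_r .
\end{equation}
Apply Lemma~\ref{lem:separate} to the $\xi_r$ together with the closed leaves of $\mu$. Fix $r$, and let $\gamma$ run through the resulting sequence of weighted curves. By \eqref{eq:linear}, $\gamma^Y$ converges to some $\lambda_r\in\ML(Y)$ with $i(\lambda_r,\beta)=x_r(\beta)$ for all $\beta$. By (L2),
\[
i(\lambda_r,\mu^Y_{r'})=0\quad\text{for all }r'\ne r,\text{ including }r'=0 .
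\]
By \eqref{eq:linear} and Lemma~\ref{lem:dominate}, each $\lambda_r$ is supported in $|\nu^Y|$, and $\nu^Y=\sum_rb_r\lambda_r$.

\emph{Step 3: each piece sees one ergodic measure.}
Suppose that $\mu^Y,\nu^Y$ fill $Y$. Put $K_0=|\mu^Y_0|$, and $K_r=|\lambda_r|\cup|\mu_r^Y|$ for $r\geq1$. By Step 2, no leaf of one of these sets crosses a leaf of another. A minimal lamination contained in two of them would therefore cross neither $\mu^Y$ nor $\nu^Y$, which is impossible. So these compact sets are pairwise disjoint. Their union $|\mu^Y|\cup|\nu^Y|$ is connected, so only one of them is non-empty. Call its index $r=r(Y)$; it is not $0$, since $\nu^Y\neq0$. Writing $\lambda^Y=\lambda_{r}$, we have
\[
\mu^Y=\mu^Y_r,\qquad\nu^Y=b_r\lambda^Y,\qquad\gamma^Y=i(\gamma,\xi_r)\,\lambda^Y .
\]
By (L2), $i(\mu^Y,\nu^Y)\le a_rb_r$. Step 1 and \eqref{eq:GM} now give
\begin{equation}\label{eq:piece}
l_{\mu^Y}(Y)+b_r\,l_{\lambda^Y}(Y)\le2\sqrt{2\pi|\chi(S)|\,a_rb_r}.
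\end{equation}

\emph{Step 4: identification of $\eta$.}
Let $\eta'=\sum_Yl_{\lambda^Y}(Y)\,\xi_{r(Y)}$, where the sum is over the pieces with $\nu^Y\neq0$. By (L1), $i(\gamma,\eta')\le i(\gamma,\eta)$ for all curves $\gamma$. By \eqref{eq:noloss}, $i(\nu,\eta')=i(\nu,\eta)$. Since every $b_r$ is positive, Lemma~\ref{lem:dominate} gives $\eta=\eta'$. Hence $v_r+b_rw_r$ is the sum of the left-hand sides of \eqref{eq:piece} over the pieces with $r(Y)=r$. There are at most $|\chi(S)|$ of these.
\end{proof}

\subsection{Counting crossings}
For the lower bound in Theorem~\ref{thm:main}(b), we show that crossings hidden in a thin collar contribute to length when the collar opens.

\begin{lemma}\label{lem:cross}
Let $\xi\in\ML$ have no closed leaves, let $\gamma$ be a curve, and let $X$ satisfy $l_\gamma(X)\ge1$. Suppose that for each curve $\alpha$ with $l_\alpha(X)<1$ and $i(\alpha,\xi)>0$ we are given $X_\alpha\in\teich(S)$ with $l_\alpha(X_\alpha)=1$. Then
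\[
i(\xi,\gamma)\le C\Big(l_\xi(X)\,l_\gamma(X)+\sum_\alpha l_\xi(X_\alpha)\,l_\gamma(X_\alpha)\Big),
\]
where $C$ is universal.
\end{lemma}

\begin{proof}
Call a curve short if its length on $X$ is less than $1$. We can approximate $\xi$ by weighted multicurves which have no short component and which cross only those short curves that $\xi$ crosses. So we may assume that $\xi$ is a curve which is not short. By Lemma~\ref{lem:count}, at most $16\,l_\xi(X)l_\gamma(X)$ crossings lie outside the collars of short curves.

Fix a short $\alpha$ crossed by $\xi$. In the annular cover corresponding to $\alpha$, consider the lifts $\sigma$ of $\xi$ and $\sigma'$ of $\gamma$ which cross the core. The number of crossings in the collar of $\alpha$ is at most the total number $N$ of intersections between these lifts. This number depends only on the linking of endpoints, so we may compute it on $X_\alpha$.

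There the core has length $1$. Let $P(\sigma)$ be the length of the orthogonal projection of $\sigma$ to the core, counted with multiplicity. Then $\sigma$ and $\sigma'$ meet at most $P(\sigma)+P(\sigma')+1$ times. The two ends of $\sigma$ outside the collar have projections of bounded length, and the part inside has length at least $2w$. So $P(\sigma)+1$ is at most a constant times the length of the part inside. Therefore
\[
N\le\sum_{\sigma,\sigma'}(P(\sigma)+1)(P(\sigma')+1)\le C\,l_\xi(X_\alpha)\,l_\gamma(X_\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Constants depend only on $S$. Put $D_\gamma=\limsup l_\gamma(m(T))/\sqrt T$. Proposition~\ref{prop:pieces} gives $D_\gamma\le C\,i(\gamma,\omega)$, and also
\[
\limsup\sqrt T\;l_{a_r\xi_r}(m(T))\le C\sqrt{a_rb_r}.
\]
Fix $r$ with $a_r>0$ and $i(\gamma,\xi_r)>0$. Since $l_\mu(m(T))\to0$, the collar estimate shows that every curve crossing $\xi_r$ has length tending to infinity along the line. So for large $T$ we may apply Lemma~\ref{lem:cross} with $\xi=a_r\xi_r$ and $X=m(T)$, taking $X_\alpha=m(T_\alpha)$ for suitable $T_\alpha>T$. There are at most $d$ short curves. Letting $T\to\infty$, we get
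\[
a_r\,i(\gamma,\xi_r)\le C'\sqrt{a_rb_r}\;D_\gamma .
\]
Dividing by $\sqrt{a_rb_r}$ and summing over $r$ proves (b).

Suppose now that the line converges, so that $m(T)/c(T)\to\eta$ for some $\eta\ne0$. The number $\tau=\limsup c(T)/\sqrt T$ is finite by \eqref{eq:sqrt}, and $D_\gamma=i(\gamma,\tau\eta)$ for all $\gamma$. By (b) and Lemma~\ref{lem:dominate}, each coefficient of $\tau\eta$ lies between $C^{-1}$ and $C$ times the corresponding coefficient of $\omega$. This proves (c).
\end{proof}

\section{Limit sets of maximal dimension}\label{sec:maximal}

We prove Theorem~\ref{thm:maximal} by a Baire category argument. Replacing pants curves one at a time by highly twisted ones is the idea behind Gabai's non-uniquely ergodic laminations \cite[Section 9]{Ga}, which were developed further in \cite{LLR,BLMR}. Here we also perturb $\mu$ inside the simplex, and use Lemma~\ref{lem:example} to steer the line.

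Let $\cP_0$ be the set of tuples $(a_1\alpha_1,\dots,a_d\alpha_d)$, where $(\alpha_j)$ is an ordered pants decomposition and $a_j>0$. Let $\cP$ be its closure in $(\ML\setminus\{0\})^d$. This space is locally compact, hence Baire. The entries of $\zeta=(\zeta_j)\in\cP$ have pairwise zero intersection number, so their non-negative combinations are laminations depending continuously on $\zeta$.

We use the twist inequality \cite[Lemma 4.2]{Iv}. If the $\alpha_j$ are disjoint, $n_j\ge0$, and $f=\prod\Tw_{\alpha_j}^{n_j}$, then for all curves $\beta,\gamma$
\begin{equation}\label{eq:twist}
\Big|\,i(f\beta,\gamma)-\sum_jn_j\,i(\beta,\alpha_j)\,i(\alpha_j,\gamma)\Big|\le i(\beta,\gamma).
\end{equation}

\begin{lemma}\label{lem:moves}
\begin{itemize}
\item[(a)] Let $\zeta=(a_j\alpha_j)\in\cP_0$, and let $\beta$ cross $\alpha_j$ but no other pants curve. Then $\zeta$ is a limit of tuples in $\cP_0$ obtained by replacing the $j$th entry with $a'_n\Tw_{\alpha_j}^n\beta$, where $a'_n\to0$.
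\item[(b)] If $\zeta\in\cP$ and $\epsilon_j\ge0$, then $\big(\zeta_1+\sum_{j\ge2}\epsilon_j\zeta_j,\ \zeta_2,\dots,\zeta_d\big)\in\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is \eqref{eq:twist}, with $a_n'=a_j/(n\,i(\beta,\alpha_j))$. For (b) it is enough to add one term $\epsilon\zeta_j$ with $\epsilon>0$. By continuity, it is also enough to treat a dense set of $\zeta$.

Call two pants curves adjacent if they lie on the boundary of a common pair of pants. We claim that the tuples in $\cP_0$ with $\alpha_1$ adjacent to $\alpha_j$ are dense. Take a shortest chain of successively adjacent curves from $\alpha_1$ to $\alpha_j$. The pairs of pants joining its consecutive members are distinct. If the chain has more than two members, its second member therefore lies in a four-holed sphere having the first and third among its boundary curves. Choose $\beta$ in this sphere cutting off those two holes, and apply (a). This shortens the chain, and the claim follows by induction.

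Suppose then that $\alpha_1$ and $\alpha_j$ are adjacent. Let $W$ be the component containing $\alpha_j$ of the complement of the other pants curves, so that $\alpha_1\subset\partial W$. Choose a curve $\beta_j\subset W$ crossing $\alpha_j$. Then choose a curve $\beta_1$ which crosses $\alpha_1$ and is disjoint from $\beta_j$ and the remaining pants curves. The curve $\beta_1$ has an essential arc in $W$, and $\alpha_j,\beta_j$ fill $W$. So $i(\beta_1,\alpha_j)>0$.

Replace $\alpha_1,\alpha_j$ by $\beta_1,\beta_j$, and apply $\Tw_{\alpha_1}^{M}\Tw_{\alpha_j}^{N}$ to the resulting pants decomposition. Let $M,N\to\infty$ with
\[
\frac{N\,i(\beta_1,\alpha_j)}{M\,i(\beta_1,\alpha_1)}\to\frac{\epsilon a_j}{a_1}.
\]
By \eqref{eq:twist}, the images of $\beta_1$ and $\beta_j$, suitably weighted, converge to $a_1\alpha_1+\epsilon a_j\alpha_j$ and $a_j\alpha_j$. The other curves do not move.
\end{proof}

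\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Fix a metric on the Thurston compactification. For $\zeta\in\cP$, let $\Delta(\zeta)\subset\PML$ consist of the classes of non-zero non-negative combinations of the $\zeta_j$. We show that each of the following countably many conditions defines an open dense subset of $\cP$. Here $\gamma$ is a curve, $N$ is a positive integer and $(x_j)$ is a positive rational vector.
\begin{enumerate}
\item The $\zeta_j$ are linearly independent, as functions on the set of curves.
\item Every $[\lambda]$ with $i(\lambda,\sum\zeta_j)=0$ is at distance less than $1/N$ from $\Delta(\zeta)$.
\item $i(\zeta_1,\gamma)>0$.
\item $i(\zeta_1,\nu)>0$, and for some $T>N$ the minimum point of $Tl_{\zeta_1}+l_\nu$ is at distance less than $1/N$ from $[\sum x_j\zeta_j]$.
\end{enumerate}
In (4), the laminations $\zeta_1,\nu$ fill because $\nu$ is arational. Openness follows from the continuity of intersection numbers and of the minimum point, together with the compactness of $\PML$ in the case of (2). Conditions (1) and (2) hold on $\cP_0$, so they are dense.

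For (3), start with $\zeta\in\cP_0$. By Lemma~\ref{lem:moves}(a) we may assume that $\gamma$ is not a pants curve, so it crosses some $\alpha_j$. If $j\neq1$, add a small multiple of $\zeta_j$ to $\zeta_1$, using Lemma~\ref{lem:moves}(b).

For (4), start again with $\zeta=(a_j\alpha_j)\in\cP_0$. By Lemma~\ref{lem:moves}(a) we may assume that
\[
\theta_j=\frac{x_ja_j}{x_1a_1}<1\quad\text{for all }j\ge2 .
\]
Put $\theta_1=1$ and $\mu_T=a_1\sum_jT^{\theta_j-1}\alpha_j$. By Lemma~\ref{lem:moves}(b), the tuple $(\mu_T,\zeta_2,\dots,\zeta_d)$ lies in $\cP$, and it tends to $\zeta$ as $T\to\infty$. By Lemma~\ref{lem:example}, the minimum point of $Tl_{\mu_T}+l_\nu$ tends to $[\sum\theta_j\alpha_j]=[\sum x_j\zeta_j]$. So this tuple satisfies (4) for large $T$.

By Baire's theorem some $\zeta\in\cP$ satisfies all the conditions. Put $\mu=\zeta_1$. By (3), $\mu$ is arational, so every $\zeta_j$ is supported on $|\mu|$. By (2), $\Delta=\Delta(\zeta)$. By (1), this simplex has dimension $d-1$ and its vertices are the $[\zeta_j]$; in particular $\mu$ is ergodic. By (4), the closed set $\Lambda(\mu,\nu)$ contains a dense subset of $\Delta$. Together with Theorem~\ref{thm:main}(a), this gives $\Lambda(\mu,\nu)=\Delta$.
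\end{proof}

\end{document}
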